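# Global uniqueness in three-dimensional magnetic resonance electrical impedance tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an isotropic conductivity in a three-dimensional body from the vertical component of the magnetic field induced by injected currents. Either the conductivity is known near the boundary, or the boundary voltages and currents are known. We prove that the conductivity is uniquely determined unless, at every height in some interval, all the potentials are constant on a common horizontal loop. No smallness or symmetry is assumed. This gives uniqueness for two currents with non-parallel horizontal components. For a generic conductivity it gives uniqueness with no hypothesis on the interior currents. We also give an example of non-uniqueness and a Lipschitz stability estimate.

## 1. Introduction

Electrical impedance tomography images the conductivity of a body from voltages and currents on its surface. Its resolution is poor, and hybrid modalities improve it by adding a second physical process that supplies data inside the body [20]. In *magnetic resonance electrical impedance tomography* (MREIT), a current is injected and an MRI scanner records the magnetic field that it induces. The scanner sees only the component along its main field, which we take to be vertical. Measuring the other components would require rotating the subject. The problem of practical interest is therefore to recover the conductivity from the vertical component alone [17, 18].

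Uniqueness is known in two dimensions, which covers cylinders in which nothing depends on the height [7, 17]. The convergence theorems for the standard reconstruction method, the harmonic $B_z$ algorithm, require a small conductivity gradient or a two-dimensional reduction [10, 11, 19]. Uniqueness in three dimensions is left open in the survey [17], and we know of no later result without smallness or symmetry.

There are two difficulties. First, the data involve only horizontal derivatives of the conductivity, whereas the potential also depends on its vertical derivative. Second, two-current methods assume that the horizontal components of the currents are nowhere parallel. In three dimensions this cannot be arranged in advance: for any boundary voltage, there is an open set of conductivities whose potential has a critical point [1].

We now describe the model. Let $\Omega\subset\mathbb R^3$ be the body, with points $\mathbf x=(x,y,z)$ and outer normal $\nu$. The potentials of $M\ge1$ experiments satisfy
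$$\nabla\cdot\sigma\nabla u_j=0\quad\text{in }\Omega,\qquad j=1,\dots,M. \tag{1.1}$$
For $V\in L^2(\Omega)^3$, extended by zero to $\mathbb R^3$, put
$$\operatorname{curl}_zV=\partial_xV_y-\partial_yV_x,\qquad \mathcal BV=-\frac1{4\pi|\mathbf x|}*\operatorname{curl}_zV .$$
By the Biot–Savart law with unit permeability, the current $-\sigma\nabla u_j$ produces the vertical field
$$B_j=\mathcal B(\sigma\nabla u_j). \tag{1.2}$$
We assume that the field of the external leads has been subtracted, but see Remark 3.6. We consider two kinds of experiment.

**Case (1): electrodes.** A unit current flows between two perfectly conducting electrodes $E_j^\pm\subset\partial\Omega$, and the rest of the boundary is insulated. Let $\mathcal V_j$ be the space of $\phi\in H^1(\Omega)$ that vanish on $E_j^-$ and are constant on $E_j^+$. Then $u_j\in\mathcal V_j$ solves
$$\int_\Omega\sigma\nabla u_j\cdot\nabla\phi\,d\mathbf x=\phi|_{E_j^+}\qquad\text{for all }\phi\in\mathcal V_j. \tag{1.3}$$
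The conductivity is known outside a compact set $\omega\subset\Omega$. The measurement is $B_j|_\Omega$, and no voltage is measured.

**Case (2): prescribed voltages.** We impose $u_j=f_j\in C^\infty(\partial\Omega)$ and measure $B_j|_\Omega$ and $\sigma\partial_\nu u_j|_{\partial\Omega}$. Nothing is known about the conductivity, and we put $\omega=\overline\Omega$.

Our goal is to determine $\sigma$ in both cases. We show that the only possible obstruction is a family of horizontal loops on which all the $u_j$ are constant. The non-parallel hypothesis excludes such loops. They are also absent for a generic conductivity, including conductivities for which that hypothesis fails.

Our elimination of the conductivity has a parallel in the work of Li, Yang and Zhong on fluorescence ultrasound modulated optical tomography [9]. They substitute the internal datum for the unknown coefficient in the governing equation. This leaves a closed problem for the state, from which they derive uniqueness and stability. In MREIT the datum can be solved for the coefficient only along the horizontal level curves of the potential. Doing so loses a derivative, and the comparison principle used in [9] is not available. We therefore make the substitution inside a weighted estimate, where a gain in the large parameter compensates for the loss.

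Several ideas are borrowed. Integrating for a coefficient along characteristics is classical [16]. Carleman estimates for a second-order equation coupled to ordinary differential equations appear in [6], and unique continuation was applied to hybrid problems in [3]. We pass from local to global statements by a theorem of Bony [4].

Section 2 states the assumptions and derives the internal data. Section 3 proves uniqueness. Section 4 shows that the hypothesis of the uniqueness theorem is generic and cannot be dropped. Section 5 proves stability.

## 2. Internal data

Let $T=(-\nu_y,\nu_x,0)$. This is a smooth horizontal vector field tangent to $\partial\Omega$. The following assumptions are in force throughout.

- **A-1.** $\Omega$ is bounded and connected, with smooth boundary. All conductivities belong to the set $\mathcal C$ of positive functions in $C^\infty(\overline\Omega)$.
- **A-2.** In Case (1), $\Omega\setminus\omega$ is connected. The electrodes are nonempty open subsets of $\partial\Omega$ with pairwise disjoint closures. For each $j$, some integral curve of $T$ meets both $E_j^+$ and $\partial\Omega\setminus(\overline{E_j^+}\cup\overline{E_j^-})$.

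The last condition holds for small patches on the side of the body.

Write $\{a,b\}=\partial_xa\,\partial_yb-\partial_ya\,\partial_xb$. Applying the Laplacian to (1.2) gives the internal datum
$$F_j:=\Delta B_j=\{\sigma,u_j\}=X_j\sigma\quad\text{in }\Omega,\qquad X_j:=\partial_yu_j\,\partial_x-\partial_xu_j\,\partial_y. \tag{2.1}$$
The vector field $X_j$ is horizontal and tangent to the level sets of $u_j$.

Let $\tilde\sigma$ be a second conductivity, equal to $\sigma$ outside $\omega$, and mark its potentials and data by tildes. Set
$$s=\tilde\sigma-\sigma,\qquad w_j=\tilde u_j-u_j,\qquad V_j=\tilde\sigma\nabla\tilde u_j-\sigma\nabla u_j=\tilde\sigma\nabla w_j+s\nabla u_j .$$
With $w=(w_1,\dots,w_M)$, define the linear operators
$$P_j(s,w)=\nabla\cdot(\tilde\sigma\nabla w_j+s\nabla u_j),\qquad Q_j(s,w)=X_js+\{\tilde\sigma,w_j\}.$$
Equations (1.1) and (2.1) give
$$P_j(s,w)=0,\qquad Q_j(s,w)=\tilde F_j-F_j\qquad\text{in }\Omega. \tag{2.2}$$

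The field $B_j$ also carries information about the boundary, which we extract next.

**Lemma 2.1.** *If $V\in L^2(\Omega)^3$ and $\mathcal BV=0$ in $\Omega$, then $\operatorname{curl}_zV=0$ as a distribution on $\mathbb R^3$.*

*Proof.* The function $b=\mathcal BV$ lies in $H^1(\mathbb R^3)$ and solves $\Delta b=\operatorname{curl}_zV$. Hence
$$\int_{\mathbb R^3}|\nabla b|^2\,d\mathbf x=\int_\Omega(V_y\partial_xb-V_x\partial_yb)\,d\mathbf x=0 .$$
So $b=0$ everywhere. ∎

**Lemma 2.2.** *In Case (1), let $v\in\mathcal V_j$ and $V\in L^2(\Omega)^3$. Suppose that $V=\sigma\nabla v$ in $\Omega\setminus\omega$, that $\int_\Omega V\cdot\nabla\phi\,d\mathbf x=0$ for all $\phi\in\mathcal V_j$, and that $\mathcal BV=0$ in $\Omega$. Then $v$ is constant in $\Omega\setminus\omega$.*

*Proof.* Let $\chi\in C^\infty(\overline\Omega)$ vanish near $\omega$. By Lemma 2.1, $\{\sigma,v\}=0$ in $\Omega\setminus\omega$ and $\int_\Omega\sigma\{v,\chi\}\,d\mathbf x=0$. With $\zeta=\sigma\chi$, the divergence theorem gives
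$$0=\int_\Omega\{v,\zeta\}\,d\mathbf x=\int_{\partial\Omega}v\,T\cdot\nabla\zeta\,dS .$$
The restriction of $\zeta$ to $\partial\Omega$ is an arbitrary smooth function. The second equality also holds with $1$ in place of $v$, so $T$ has zero surface divergence. It follows that the trace of $v$ is invariant under the flow of $T$.

Since $v$ is constant on $E_j^+$, assumption A-2 shows that $v$ is constant on an open part of the insulated boundary. Its normal derivative vanishes there. As $v$ solves (1.1) in the connected set $\Omega\setminus\omega$, the claim follows by unique continuation [2]. ∎

In Case (2), suppose that $\sigma$ and $\tilde\sigma$ give the same measurements. Then $w_j=0$ and $\nu\cdot V_j=0$ on $\partial\Omega$. The part of $\operatorname{curl}_zV_j$ carried by $\partial\Omega$ is $-(T\cdot V_j)\,dS$, and it vanishes by Lemma 2.1. Therefore
$$w_j=0,\qquad \tilde\sigma\,\partial_\nu w_j=-s\,\partial_\nu u_j,\qquad s\,T\cdot\nabla f_j=0\qquad\text{on }\partial\Omega. \tag{2.3}$$

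## 3. Reconstruction of $\sigma$: uniqueness

A *loop* at height $t$ is a compact connected subset of the plane $\{z=t\}$ whose complement in that plane has a bounded component. We call $t$ *degenerate* if $\omega$ contains a loop at height $t$ on which every $u_j$ is constant. Our hypothesis is

**(N)** The set of degenerate heights contains no interval.

It involves only the potentials of $\sigma$, not those of the competing conductivity.

**Theorem 3.1.** *In Case (1) or Case (2), suppose that $\sigma\in\mathcal C$ satisfies (N). If $\tilde\sigma\in\mathcal C$ equals $\sigma$ outside $\omega$ and gives the same measurements, then $\tilde\sigma=\sigma$.*

**Corollary 3.2.** *The conclusion of Theorem 3.1 holds under either of the following conditions:*

1. *$M=2$ and $\{u_1,u_2\}\neq0$ on $\omega$, that is, the horizontal components of the two currents are nowhere parallel on $\omega$;*
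2. *$M=1$, $\omega$ is convex, and $(\partial_xu_1,\partial_yu_1)\ne0$ on $\omega$.*

*Proof.* Under the first condition, $(u_1,u_2)$ is locally injective on each horizontal section of $\omega$. It cannot be constant on a loop, since a loop has no isolated points. Under the second condition, a loop in $\omega$ encloses a planar open subset of $\omega$. If $u_1$ were constant on the loop, its horizontal gradient would vanish at an extremum in that subset. So no height is degenerate. ∎

We prove the theorem through three lemmas. The first eliminates $s$ from the system (2.2).

### 3.1. Elimination of the conductivity

For a weight $\varphi$ and a parameter $\tau>0$, write
$$\|v\|_\tau=\|e^{\tau\varphi}v\|_{L^2},\qquad \|v\|_{1,\tau}=\|v\|_\tau+\|\nabla v\|_\tau .$$
We use the following Carleman estimate; see [5, Chapter VIII] or [8, Section 3]. Let $\mathcal O$ be a bounded open set, and let $\psi$ be smooth near $\overline{\mathcal O}$ with $\nabla\psi\ne0$ on $\overline{\mathcal O}$. Fix $\lambda$ sufficiently large and put $\varphi=e^{\lambda\psi}$. Then, for all large $\tau$ and all $v\in H_0^2(\mathcal O)$,
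$$N_\tau(v):=\tau^{3/2}\|v\|_\tau+\tau^{1/2}\|\nabla v\|_\tau+\tau^{-1/2}\|\nabla^2v\|_\tau\le C\|\Delta v\|_\tau . \tag{3.1}$$
The bound on the third term follows from the bounds on the first two, since $\|\nabla^2(e^{\tau\varphi}v)\|_{L^2}=\|\Delta(e^{\tau\varphi}v)\|_{L^2}$.

**Lemma 3.3.** *Let $\mathcal O,\psi,\varphi$ be as above, and let $u_j$ and $\tilde\sigma>0$ be smooth near $\overline{\mathcal O}$. Suppose that $\sum_j|X_j\psi|>0$ on a compact set $S\subset\mathcal O$. Then there are $C$ and $\tau_0$ such that, for $\tau\ge\tau_0$,*
$$\|s\|_{1,\tau}+\|w\|_\tau\le C\sum_j\big(\|P_j(s,w)\|_\tau+\|Q_j(s,w)\|_{1,\tau}\big). \tag{3.2}$$
*This holds for all $w\in H_0^2(\mathcal O)^M$ and all $s\in H^1(\mathcal O)$ that are supported in $S$ and satisfy $X_js\in H^1(\mathcal O)$ for every $j$. The constants depend on $\tilde\sigma$ only through its minimum and its $C^2$ norm.*

*Proof.* Put $X=\sum_j(X_j\psi)X_j$. Then $X\varphi\ge c>0$ in a neighborhood of $S$. For smooth $v$ supported in that neighborhood,
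$$\int e^{2\tau\varphi}v\,Xv\,d\mathbf x=-\int\Big(\tau X\varphi+\tfrac12\nabla\cdot X\Big)e^{2\tau\varphi}v^2\,d\mathbf x .$$
Hence $\tau\|v\|_\tau\le C\|Xv\|_\tau$ for large $\tau$. By Friedrichs' mollification lemma, this extends to every $v\in L^2$ supported in $S$ with $Xv\in L^2$.

Apply the inequality to $s$ and to its first derivatives. The commutator of $X$ with a derivative is of first order, so it can be absorbed for large $\tau$. We obtain $\tau\|s\|_{1,\tau}\le C\|Xs\|_{1,\tau}$.

Now substitute $X_js=Q_j-\{\tilde\sigma,w_j\}$. Since $\|\nabla w\|_\tau+\|\nabla^2w\|_\tau\le C\tau^{1/2}N_\tau(w)$, we get
$$\|s\|_{1,\tau}\le C\tau^{-1}\sum_j\|Q_j\|_{1,\tau}+C\tau^{-1/2}N_\tau(w). \tag{3.3}$$
On the other hand, $|\Delta w_j|\le C(|P_j|+|\nabla w_j|+|s|+|\nabla s|)$. So (3.1) gives
$$N_\tau(w)\le C\sum_j\|P_j\|_\tau+C\tau^{-1/2}N_\tau(w)+C\|s\|_{1,\tau}.$$
Eliminate $s$ from this inequality by (3.3). For large $\tau$, the terms containing $N_\tau(w)$ on the right are absorbed, so $N_\tau(w)$ is bounded by the right side of (3.2). By (3.3), so is $\|s\|_{1,\tau}$. ∎

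**Lemma 3.4.** *Let $u_j$ and $\tilde\sigma>0$ be smooth near a point $p$. Let $s\in H^1$ and $w\in H^2$ solve $P_j=Q_j=0$ near $p$ for all $j$. Let $D$ be an open ball with center $q$ and $p\in\partial D$, and suppose that $s$ and $w$ vanish in $D$ near $p$. If $X_j(p)\cdot(p-q)\neq0$ for some $j$, then $s$ and $w$ vanish near $p$.*

*Proof.* Take $\psi=-|\mathbf x-q|^2-|\mathbf x-p|^2$. Then $X_j\psi\ne0$ on the closure of a small ball $\mathcal O$ about $p$. Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ for $|\mathbf x-p|\le\delta$. We have $X_ks=-\{\tilde\sigma,w_k\}\in H^1$ for every $k$, so Lemma 3.3 applies to $(\chi s,\chi w)$.

The functions $P_k(\chi s,\chi w)$ and $Q_k(\chi s,\chi w)$ vanish in $D$ and for $|\mathbf x-p|<\delta$. They are therefore supported where $\psi\le\psi(p)-\delta^2$. With $\varphi_0=e^{\lambda(\psi(p)-\delta^2)}$, estimate (3.2) gives
$$\|\chi s\|_\tau+\|\chi w\|_\tau\le Ce^{\tau\varphi_0}.$$
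Letting $\tau\to\infty$ shows that $\chi s$ and $\chi w$ vanish where $\varphi>\varphi_0$. This set is a neighborhood of $p$. ∎

### 3.2. The support of the difference

Assume now that $\sigma$ and $\tilde\sigma$ give the same measurements. Let $K$ be the closure of
$$\Big\{\mathbf x\in\Omega:\ |s(\mathbf x)|+\sum_j|\nabla w_j(\mathbf x)|\ne0\Big\}.$$

We recall Bony's theorem [4, Théorème 2.1]. Let $X$ be a locally Lipschitz vector field on an open set, and let $Z$ be a relatively closed subset. Suppose that $X(p)\cdot(p-q)=0$ whenever an open ball with center $q$ in the complement of $Z$ has a point $p\in Z$ on its boundary. Then every integral curve of $X$ that meets $Z$ lies in $Z$.

**Lemma 3.5.** *The set $K$ has the following properties.*

1. *$K\subset\omega$.*
2. *An integral curve of $X_j$ in $\Omega$ that meets $K$ lies in $K$.*
3. *In Case (2), $T\cdot\nabla f_j=0$ on $K\cap\partial\Omega$ for every $j$.*

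*Proof.* The first property is trivial in Case (2). In Case (1) it follows from Lemma 2.2 applied to $w_j$ and $V_j$.

For the second, let $D\subset\Omega\setminus K$ be a ball with center $q$, and let $p\in\partial D\cap K\cap\Omega$. After subtracting constants from the $w_k$, which does not affect (2.2), both $s$ and $w$ vanish in $D$. Since $p\in K$, Lemma 3.4 forces $X_j(p)\cdot(p-q)=0$. Bony's theorem gives the claim.

For the third, suppose that $T\cdot\nabla f_j(p)\ne0$ at some $p\in\partial\Omega$. By (2.3), the functions $s$, $w_k$ and $\partial_\nu w_k$ vanish on $\partial\Omega$ near $p$, for all $k$. Extend $s$ and $w$ by zero across the boundary, and extend $u_k$ and $\tilde\sigma$ smoothly. Near $p$ we then have $s\in H^1$, $w\in H^2$ and $P_k=Q_k=0$. Moreover $X_j\cdot\nu=T\cdot\nabla f_j\ne0$ at $p$. Lemma 3.4, applied with an exterior tangent ball, gives $p\notin K$. ∎

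*Proof of Theorem 3.1.* Suppose that $\tilde\sigma\neq\sigma$. Then $K$ contains a ball. By Sard's theorem, the regular values of $z|_{\partial\Omega}$ form an open dense set. So there is an interval of regular values $t$ for which $K_t=K\cap\{z=t\}$ has nonempty interior in its plane. We show that each such $t$ is degenerate, which contradicts (N). Interiors and boundaries below are taken in the plane $\{z=t\}$.

*Step 1: $u_j(\partial K_t)$ is a meager subset of $\mathbb R$ for every $j$.* We split $\partial K_t$ into three parts.

- Near a point of $\Omega$ where $X_j\ne0$, choose planar coordinates $(\theta,u_j)$ that range over a rectangle. The lines $u_j=\text{const}$ are integral curves of $X_j$. By Lemma 3.5, $K_t$ has the form $\{u_j\in A\}$ in the rectangle, with $A$ relatively closed. So $u_j$ maps this piece of $\partial K_t$ into the nowhere dense set $\partial A$. Countably many rectangles cover all such points.
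- The points of $\Omega$ where $X_j=0$ are the critical points of $u_j(\cdot,\cdot,t)$. By Sard's theorem, their image is a countable union of compact null sets, and hence is meager.
- Points of $\partial\Omega$ occur only in Case (2). By Lemma 3.5, they are critical points of $f_j$ on the smooth curves that make up $\partial\Omega\cap\{z=t\}$. Their image is a compact null set.

*Step 2: $\partial K_t$ contains a loop.* Let $U$ be a component of the interior of $K_t$. Let $W$ be the unbounded component of the complement of $\overline U$, and put $\Gamma=\partial W$. The boundary of a complementary component of a compact connected planar set is connected [15]. Hence $\Gamma$ is compact and connected, and $\Gamma\subset\partial U\subset\partial K_t\subset\omega$.

The set $W$ is the unbounded component of the complement of $\Gamma$. As $U$ meets neither $W$ nor $\Gamma$, it lies in a bounded component. Thus $\Gamma$ is a loop.

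By Step 1, each $u_j(\Gamma)$ is a connected meager subset of $\mathbb R$, and hence is a single point. So $t$ is degenerate. ∎

**Remark 3.6.** If the field of the leads is unknown, it adds a harmonic function to $B_j$ in $\Omega$, and only $F_j$ is available. Theorem 3.1 remains true in Case (1) provided each $u_j$ is measured on an arbitrarily small open part of its insulated boundary. Indeed, $w_j$ then has zero Cauchy data there and vanishes in $\Omega\setminus\omega$. This replaces Lemma 2.2, and the rest of the proof uses only (2.2).

## 4. Reconstruction of $\sigma$: generic uniqueness

In this section we show that, for two currents, hypothesis (N) fails only in exceptional situations. All function spaces carry the $C^\infty$ topology.

**Theorem 4.1.** *Let $M=2$.*

*(a) In Case (1), fix any electrodes satisfying A-2. In Case (2), fix $f=(f_1,f_2)$ such that $1,f_1,f_2$ are linearly independent and $f$ is not constant on any closed horizontal curve in $\partial\Omega$; an example is $f=(x,y)$. Then (N) holds for all $\sigma$ in a dense $G_\delta$ subset of $\mathcal C$. In Case (1) this subset does not depend on $\omega$.*

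*(b) In Case (2), fix any $\sigma\in\mathcal C$. Then (N) holds for all $f$ in a dense $G_\delta$ subset of $C^\infty(\partial\Omega)^2$.*

By Theorem 3.1, each such $\sigma$ is determined by its measurements among all smooth conductivities that agree with it outside $\omega$, generic or not. The proof rests on the following lemma.

**Lemma 4.2.** *Let $p_0,p_1,p_2\in\Omega$ be distinct, and consider the vector $(u_j(p_i))_{i,j}\in\mathbb R^6$. In the setting of (a), its derivative with respect to $\sigma$ maps $C_c^\infty(\Omega)$ onto $\mathbb R^6$. In the setting of (b), its derivative with respect to $f$ is onto.*

*Proof.* Let $G_j(\cdot,p)$ be the Green function of $-\nabla\cdot\sigma\nabla$ with the homogeneous boundary conditions of the $j$th experiment. The difference $G_1(\cdot,p)-G_2(\cdot,p)$ is smooth in $\Omega$. With $\xi=\mathbf x-p$, we have the classical asymptotics [13]
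$$\nabla G_j(\mathbf x,p)=-\frac{\xi}{4\pi\sigma(p)|\xi|^3}+o(|\xi|^{-2}). \tag{4.1}$$

Consider (a). The functions $1,u_1,u_2$ are linearly independent. In Case (2) this follows from the assumption on $f$. In Case (1), it follows by testing (1.3) with a function that equals $1$ on $E_j^+$ and $0$ on the other three electrodes.

The derivative of $u_j(p)$ in the direction $e\in C_c^\infty(\Omega)$ is $-\int_\Omega e\,\nabla u_j\cdot\nabla G_j(\cdot,p)\,d\mathbf x$. If the derivative is not onto, there are numbers $a_{ij}$, not all zero, such that
$$\sum_{i,j}a_{ij}\nabla u_j\cdot\nabla G_j(\cdot,p_i)=0\qquad\text{in }\Omega\setminus\{p_0,p_1,p_2\}.$$
Choose $i$ with $(a_{i1},a_{i2})\ne0$, and put $p=p_i$ and $h=a_{i1}u_1+a_{i2}u_2$. The identity shows that $\nabla h\cdot\nabla G_1(\cdot,p)$ extends smoothly across $p$.

The function $h$ is a nonconstant solution of (1.1). By strong unique continuation [2], the Taylor series of $h-h(p)$ at $p$ begins with a nonzero homogeneous polynomial $h_k$ of some degree $k\ge1$. By (4.1) and Euler's identity,
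$$\nabla h\cdot\nabla G_1(\cdot,p)=-\frac{k}{4\pi\sigma(p)}\,\frac{h_k(\xi)}{|\xi|^3}+o(|\xi|^{k-3}).$$
Since the left side is smooth, we must have $k\ge3$, and $h_k/|\xi|^3$ must be a homogeneous polynomial of degree $k-3$. Such a polynomial has parity $(-1)^{k-3}$ under $\xi\mapsto-\xi$, whereas $h_k/|\xi|^3$ has parity $(-1)^k$. This is a contradiction.

Consider (b). If $f_j\mapsto(u_j(p_i))_i$ is not onto $\mathbb R^3$, then a nontrivial combination $\sum_ia_iG_j(\cdot,p_i)$ has zero Cauchy data on $\partial\Omega$. By unique continuation it vanishes away from the poles. This contradicts (4.1). ∎

*Proof of Theorem 4.1.* Fix a countable dense set $\mathcal T$ of regular values of $z|_{\partial\Omega}$. We show that, generically, no $t\in\mathcal T$ is degenerate.

A loop at height $t\in\mathcal T$ that lies in $\partial\Omega$ is one of the finitely many closed curves forming $\partial\Omega\cap\{z=t\}$, because an arc does not separate the plane. Such loops matter only in Case (2). In (a), $f$ is nonconstant on them by assumption. In (b), being nonconstant on them amounts to countably many open dense conditions on $f$.

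Any other loop contains a point of $\Omega$. By the boundary bumping theorem [14, Chapter V], it then contains a compact connected subset of $\Omega$ with more than one point. The projection of this subset to the $x$-axis or to the $y$-axis contains an interval. So the loop meets three segments $I_0,I_1,I_2\subset\Omega\cap\{z=t\}$ of the following kind: they are closed, their endpoints have rational horizontal coordinates, and they lie on distinct lines parallel to one coordinate axis. There are only countably many such triples.

Fix one triple. Put $R=I_0\times I_1\times I_2$ and $u=(u_1,u_2)$, and define
$$\Phi(p_0,p_1,p_2)=\big(u(p_1)-u(p_0),\ u(p_2)-u(p_0)\big)\in\mathbb R^4 .$$
If $u$ is constant on a loop meeting the three segments, then $\Phi$ has a zero in $R$. The parameter is $\sigma$ in (a) and $f$ in (b). The set of parameters for which $\Phi$ has a zero in $R$ is closed. By Baire's theorem, it suffices to show that this set has empty interior.

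Fix a value of the parameter. By Lemma 4.2 and the compactness of $R$, there is a finite-dimensional space $\mathcal E$ of perturbations with the following property. The derivative of $\Phi$ with respect to $e\in\mathcal E$ is onto for all small $e$ and all points of a slightly larger open box $R'\supset R$. For small $e$, the zeros of $\Phi$ in $\mathcal E\times R'$ therefore form a smooth manifold of dimension
$$\dim\mathcal E+3-4<\dim\mathcal E .$$
Its projection to $\mathcal E$ has measure zero. So there are arbitrarily small perturbations for which $\Phi$ has no zero in $R$. ∎

Hypothesis (N) cannot be omitted from Theorem 3.1, however many currents are used. The example is a neutral inclusion in the sense of [12].

**Proposition 4.3.** *For every $\Omega$ and $M$, there are voltages $f_1,\dots,f_M$, linearly independent modulo constants, with the following property. A one-parameter family of distinct conductivities in $\mathcal C$, all equal to $1$ near $\partial\Omega$, gives the same measurements in Case (2) as $\sigma\equiv1$.*

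*Proof.* After a translation and a dilation, $\Omega$ contains the closed unit ball. Let $h_j$ be a nonzero homogeneous harmonic polynomial of degree $j$ that is invariant under rotations about the $z$-axis, and put $f_j=h_j|_{\partial\Omega}$. For small $\theta\in\mathbb R^{M+1}$, let
$$\sigma_\theta=1+\sum_{i=0}^M\theta_i\chi_i(|\mathbf x|),$$
where the $\chi_i\in C_c^\infty(\frac12,1)$ are linearly independent.

Solve (1.1) for $\sigma_\theta$ in the unit ball with boundary value $h_j$. By separation of variables, the solution is axisymmetric, and its normal derivative on the sphere is $\lambda_j(\theta)h_j$, with $\lambda_j(0)=j$. Differentiating the Dirichlet energy gives
$$\partial_{\theta_i}\lambda_j(0)=c_j\int\chi_i(r)\,r^{2j}\,dr,\qquad c_j>0 .$$
The powers $r^{2j}$ are linearly independent, so we can choose the $\chi_i$ to make this matrix have rank $M$. The implicit function theorem then gives a curve of parameters $\theta$ through $0$ on which $\lambda_j(\theta)=j$ for all $j$.

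For these $\theta$, the solution in the ball, continued by $h_j$ outside, is the potential $u_j$ of $\sigma_\theta$ in $\Omega$. So the boundary currents are those of $\sigma\equiv1$. The field $V_j=\sigma_\theta\nabla u_j-\nabla h_j$ is smooth and compactly supported. Moreover $\operatorname{curl}_zV_j=\{\sigma_\theta,u_j\}=0$, because both functions depend only on $x^2+y^2$ and $z$. Hence $\mathcal BV_j=0$. ∎

## 5. Reconstruction of $\sigma$: stability

We now prove a Lipschitz estimate in the electrode model, using the magnetic data alone. Fix an open set $\Omega'$ with $\omega\subset\Omega'\Subset\Omega$.

**Theorem 5.1.** *In Case (1), suppose that there is a smooth function $\psi$ with $\nabla\psi\ne0$ on $\overline\Omega$ and $\sum_j|X_j\psi|>0$ on $\omega$. Then for every $L>0$ there is a constant $C$ such that*
$$\|\tilde\sigma-\sigma\|_{H^1(\Omega)}\le C\sum_j\Big(\|\tilde B_j-B_j\|_{L^2(\Omega)}+\|\Delta(\tilde B_j-B_j)\|_{H^1(\Omega')}\Big) \tag{5.1}$$
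*for all $\tilde\sigma\in\mathcal C$ with $\tilde\sigma=\sigma$ outside $\omega$, $\tilde\sigma\ge1/L$ and $\|\tilde\sigma\|_{C^2}\le L$.*

Since $X_jx=\partial_yu_j$, the choice $\psi=x$ is admissible whenever $\{u_1,u_2\}\ne0$ on $\omega$. It is also admissible for a single current with $\partial_yu_1\neq0$ on $\omega$.

*Proof.* Choose $\chi\in C_c^\infty(\Omega')$ equal to $1$ near $\omega$, and let $c=(c_1,\dots,c_M)$ be any constants. Since $s$ is supported in $\omega$, equations (2.2) give
$$P_j\big(s,\chi(w-c)\big)=2\sigma\nabla\chi\cdot\nabla w_j+(w_j-c_j)\nabla\cdot(\sigma\nabla\chi),$$
$$Q_j\big(s,\chi(w-c)\big)=\chi(\tilde F_j-F_j)+(w_j-c_j)\{\sigma,\chi\}.$$
Apply Lemma 3.3 with $\mathcal O=\Omega'$, $S=\omega$ and $\tau=\tau_0$. We obtain
$$\|s\|_{H^1(\Omega)}\le C\sum_j\Big(\|\tilde F_j-F_j\|_{H^1(\Omega')}+\|w_j-c_j\|_{H^1(\Omega\setminus\omega)}\Big), \tag{5.2}$$
with $C$ independent of $\tilde\sigma$ and $c$.

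Suppose that (5.1) fails. Then there are admissible conductivities $\tilde\sigma^n$ with $\varepsilon_n=\|\tilde\sigma^n-\sigma\|_{H^1}>0$ for which the sum in (5.1) is $o(\varepsilon_n)$. Let $s^n$, $w_j^n$ and $V_j^n$ be the corresponding differences, divided by $\varepsilon_n$. After passing to a subsequence, $\tilde\sigma^n$ converges uniformly and $s^n$ converges in $L^2(\Omega)$. By (1.3),
$$\int_\Omega\tilde\sigma^n\nabla w_j^n\cdot\nabla\phi\,d\mathbf x=-\int_\Omega s^n\nabla u_j\cdot\nabla\phi\,d\mathbf x\qquad\text{for all }\phi\in\mathcal V_j .$$
Hence $w_j^n$ converges in $H^1(\Omega)$ to some $w_j^\infty\in\mathcal V_j$, and $V_j^n$ converges in $L^2(\Omega)$ to some $V_j^\infty$.

In the limit, $V_j^\infty=\sigma\nabla w_j^\infty$ in $\Omega\setminus\omega$, and $\int_\Omega V_j^\infty\cdot\nabla\phi\,d\mathbf x=0$ for all $\phi\in\mathcal V_j$. Also $\mathcal BV_j^\infty=0$ in $\Omega$, because $\mathcal B$ is bounded on $L^2(\Omega)$. By Lemma 2.2, $w_j^\infty$ equals a constant $c_j$ in $\Omega\setminus\omega$.

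Apply (5.2) to $\tilde\sigma^n$ with the constants $\varepsilon_nc_j$, and divide by $\varepsilon_n$. The left side equals $1$ and the right side tends to $0$. This is a contradiction. ∎

## 6. Conclusion

We have proved global uniqueness for three-dimensional MREIT from one component of the magnetic field, for smooth conductivities of arbitrary contrast. The result holds under the usual non-parallel hypothesis, and in the electrode model that hypothesis also gives Lipschitz stability. With any two admissible electrode pairs, uniqueness holds for a generic conductivity with no hypothesis on the interior currents. The main step is to eliminate the conductivity from the equation for the potential by means of the internal datum. This confines any failure of uniqueness to a set whose horizontal sections are bounded by common level sets of the potentials, and Proposition 4.3 shows that such failures occur.

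Two questions are not answered here. Our results use boundary information, either the conductivity near the boundary or the boundary voltages and currents, and we do not treat the problem in which both are missing. We also do not know whether the exceptional set in Theorem 4.1(a) is empty for some particular placement of the electrodes.
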